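\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\lL}{\mathfrak{l}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ch}{\operatorname{Ch}}
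\newcommand{\chr}{\operatorname{Ch_{rel}}}
\newcommand{\prel}{\operatorname{P_{rel}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Eul}{\operatorname{Eul}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pp}{\operatorname{p}}
\newcommand{\Drel}{D_{\rm rel}}

\title{Products of equivariant Chern characters\\ localized by one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

\section{Introduction}

The subject of this article is the multiplicativity of the equivariant Chern character with generalized coefficients, constructed by Paradan and Vergne in \cite{PV3}. For an arbitrary compact Lie group and arbitrary one-forms, we prove a product formula with no loss of support. We then give a necessary and sufficient condition for the formula to hold with any other choice of supports.

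The question comes from index theory. Let a compact Lie group $K$ act on a compact manifold $M$. The index of a transversally elliptic symbol $\sigma$ is a generalized function on $K$. Near the identity it is given by
$$
{\rm index}(\sigma)(e^X)=(2i\pi)^{-\dim M}\int_{\T^*M}\widehat{A}(M)^2(X)\,\ch_c(\sigma,\omega)(X),
$$
where $\omega$ is the Liouville form and $\ch_c(\sigma,\omega)$ is a compactly supported class with generalized coefficients \cite{PV4}. The proof of this formula requires multiplying two such classes, and generalized functions cannot always be multiplied.

The general setting is the following. Let $N$ be a $K$-manifold, $\sigma$ an equivariant morphism of vector bundles on $N$, and $\lambda$ an invariant real one-form. Define $f_\lambda:N\to\kk^*$ by $\langle f_\lambda,X\rangle=\lambda(VX)$, and put
$$
C_\lambda=\{f_\lambda=0\},\qquad C_{\lambda,\sigma}=C_\lambda\cap\Supp(\sigma).
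$$
Combining Quillen's super-connections with the localization of Witten \cite{W} and Paradan \cite{P1}, the article \cite{PV3} defines a class $\chr(\sigma,\lambda)$ in $\cH^{-\infty}(\kk,N,N\setminus C_{\lambda,\sigma})$. Let $(\tau,\mu)$ be a second pair and let $S=\Supp(\sigma)\cap\Supp(\tau)$. One expects that
\begin{equation}\label{eq:mult}
\chr(\sigma,\lambda)\diamond\chr(\tau,\mu)=\chr(\sigma\odot\tau,\lambda+\mu).
\end{equation}
This is proved in \cite[Theorem 3.16]{PV3} when $\mu=0$, in which case the second factor is smooth. The main theorem \cite[Theorem 3.32]{PV3} concerns a product group $K=K_1\times K_2$. Write $f=(f^1,f^2)$ and $C^i_{\lambda,\sigma}=\Supp(\sigma)\cap\{f^i_\lambda=0\}$. The two factors are taken relative to $C^1_{\lambda,\sigma}$ and $C^2_{\mu,\tau}$, and (\ref{eq:mult}) is asserted relative to $S\cap\cC(\lambda,\mu)$, where
$$
\cC(\lambda,\mu)=\{\|f^1_\lambda\|\le\|f^1_\mu\|\}\cap\{\|f^2_\mu\|\le\|f^2_\lambda\|\}.
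$$
We know of no later extension of this statement. It needs a product group, and the set $S\cap\cC(\lambda,\mu)$ is usually much larger than $C_{\lambda+\mu,\sigma\odot\tau}$. It also needs an additional hypothesis: we give a counterexample in Subsection \ref{sec:example}. The applications made in \cite{PV3} satisfy this hypothesis.

\medskip

Our results are expressed in terms of the closed sets
\begin{equation}\label{eq:Z}
\begin{aligned}
Z_1&=C_{\lambda,\sigma}\cup\{n\in S\mid f_\lambda(n)+tf_\mu(n)=0\ \hbox{for some}\ t\in[0,1]\},\\
Z_2&=C_{\mu,\tau}\cup\{n\in S\mid sf_\lambda(n)+f_\mu(n)=0\ \hbox{for some}\ s\in[0,1]\}.
\end{aligned}
\end{equation}
Their intersection is exactly $C_{\lambda+\mu,\sigma\odot\tau}$. A pair $(F_1,F_2)$ of closed invariant sets is called {\em admissible} if
$$
C_{\lambda,\sigma}\subset F_1,\qquad C_{\mu,\tau}\subset F_2,\qquad Z_1\cup Z_2\subset F_1\cup F_2 .
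$$

$\bullet$ {\bf Multiplicativity} (Theorem \ref{theo:mult}). Take the two factors relative to $Z_1$ and $Z_2$. Then their product is defined, and (\ref{eq:mult}) holds in $\cH^{-\infty}(\kk,N,N\setminus C_{\lambda+\mu,\sigma\odot\tau})$. There is no hypothesis on $K$, $\lambda$ or $\mu$. More generally, the product is defined for every admissible pair, and it equals $\chr(\sigma\odot\tau,\phi_1\lambda+\phi_2\mu)$, where $\phi_i\ge0$ is any smooth invariant function with zero set $F_i$.

$\bullet$ {\bf Injectivity} (Theorem \ref{theo:inj}). Let $\T^*_KN$ be the set of covectors orthogonal to the orbits. For every family of supports, localization by the Liouville form {\em embeds} the equivariant cohomology of $\T^*_KN$ with smooth coefficients in the equivariant cohomology of $N$ with generalized coefficients.

$\bullet$ {\bf The exact obstruction} (Theorem \ref{theo:iff}). Intersecting the graph of $\lambda$ with $\T^*_KN$ gives a class $e_F(\sigma,\lambda)$ with smooth coefficients. For an admissible pair, (\ref{eq:mult}) holds relative to a closed set $F$ if and only if
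$$
e_F(\sigma\odot\tau,\phi_1\lambda+\phi_2\mu)=e_F(\sigma\odot\tau,\lambda+\mu).
$$
For a pair which is not admissible, the same classes decide whether any product can exist.

\medskip

The proofs use ideas from three places.

$\bullet$ We multiply generalized functions by H\"ormander's wave front criterion \cite{H}.

$\bullet$ The transgression which proves (\ref{eq:mult}), by cutting a quadrant into two sectors, is that of \cite[Lemmas 3.18 and 3.27]{PV3}. Our contribution there is to find the sets on which it converges, and to deduce the product for all admissible pairs.

$\bullet$ For injectivity we follow the pattern of Atiyah's study of the K-theory of $\T^*_KM$ \cite{A,P2}: pass to a maximal torus, then stratify by infinitesimal stabilizers. On one stratum we use the Koszul complexes of Kumar and Vergne \cite{KV}. The closest earlier result is due to De Concini, Procesi and Vergne \cite{DPV1,DPV2}. For a linear action of a torus, with compact supports and polynomial coefficients, they prove that the infinitesimal index is injective, and they find its image. We treat all actions and all supports, but we do not describe the image.

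\medskip

The article is organized as follows. Section \ref{sec:coh} introduces equivariant forms with prescribed wave front set and their relative product. In Section \ref{sec:chern} we prove multiplicativity, return to products of groups, and show by an example that $Z_1$ and $Z_2$ cannot be made smaller. Section \ref{sec:trans} contains the injectivity theorem and the obstruction. It ends with a product formula for transversally elliptic symbols under the diagonal action of one group. Two technical statements are proved in the Appendix.

\section{Equivariant cohomologies with wave front conditions}\label{sec:coh}

The compact Lie group $K$ need not be connected. Subsets of $K$-manifolds, cut-off functions, one-forms and orientations are always $K$-invariant, except for the compact sets used in estimates. We put $V_nX=\frac{d}{d\epsilon}\exp(-\epsilon X)\cdot n|_{\epsilon=0}$ and $D=d-\iota(VX)$.

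We denote by $\cA^{\infty}(\kk,N)$ and $\cA^{-\infty}(\kk,N)$ the spaces of equivariant maps from $\kk$ to $\cA(N)$ which are respectively smooth and generalized \cite{KV}. The support of such a form is the smallest closed subset of $N$ outside which it vanishes identically in $X$.

For $F\subset N$ closed, $\cH^{-\infty}(\kk,N,N\setminus F)$ is the cohomology of the complex $\cA^{-\infty}(\kk,N)\oplus\cA^{-\infty}(\kk,N\setminus F)$, with differential $\Drel(\alpha,\beta)=(D\alpha,\alpha-D\beta)$. Enlarging $F$ gives restriction maps. Two classes are said to be equal {\em relative to} $F$ if they have the same image in $\cH^{-\infty}(\kk,N,N\setminus F)$.

\subsection{Product of generalized equivariant forms}

Let $U$ be a $K$-manifold. For $\beta\in\cA^{-\infty}(\kk,U)$, $Q\in C_c^\infty(\kk)$ and $\xi\in\kk^*$, put
$$
\widehat{\beta}_Q(\xi)=\int_\kk e^{i\langle\xi,X\rangle}\beta(X)Q(X)dX\ \in\cA(U).
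$$
This form and each of its derivatives on $U$ grow at most polynomially in $\xi$, uniformly on compact subsets of $U$.

\begin{defi}
$\bullet$ A cone field on $U$ is a closed invariant set $\Gamma\subset U\times\kk^*$ whose fibers $\Gamma_n$ are cones containing $0$. Two cone fields are transversal if $\Gamma_{1,n}\cap(-\Gamma_{2,n})=\{0\}$ for all $n\in U$.

$\bullet$ A form $\beta\in\cA^{-\infty}(\kk,U)$ belongs to $\cA_\Gamma(\kk,U)$ if the following holds. Let $\cK\subset U$ be compact, and let $\Lambda\subset\kk^*$ be a closed cone with $\Lambda\cap\Gamma_n=\{0\}$ for $n\in\cK$. Then, for every $Q$ and every differential operator $\partial$ on $\cA(U)$, the function $\sup_\cK\|\partial\,\widehat{\beta}_Q(\xi)\|$ is rapidly decreasing on $\Lambda$.
\end{defi}

The space $\cA_\Gamma(\kk,U)$ contains $\cA^\infty(\kk,U)$ and is stable under $D$.

\begin{lem}\label{lem:prod}
Let $\Gamma_1,\Gamma_2$ be transversal and let $\beta_i\in\cA_{\Gamma_i}(\kk,U)$. The formula
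\begin{equation}\label{eq:prod}
\int_\kk(\beta_1\wedge\beta_2)(X)Q(X)dX=(2\pi)^{-\dim\kk}\int_{\kk^*}\widehat{\beta_1}_{Q}(\xi)\wedge\widehat{\beta_2}_{Q'}(-\xi)\,d\xi,
\end{equation}
where $Q'=1$ near the support of $Q$, defines an element of $\cA^{-\infty}(\kk,U)$. This product is graded commutative, satisfies the Leibniz rule for $D$, and is the usual product when one factor is smooth.
\end{lem}

\begin{proof}
Near a given point of $U$, we can cover $\kk^*$ by two closed cones $\Lambda_1,\Lambda_2$ such that $\Lambda_1$ meets the $\Gamma_{1,n}$ only at $0$ and $-\Lambda_2$ meets the $\Gamma_{2,n}$ only at $0$. On each cone, one factor of the integrand decreases rapidly and the other grows polynomially. The same holds for their derivatives on $U$. So (\ref{eq:prod}) is a smooth form. It is continuous in $Q$ by the Banach--Steinhaus theorem.

At each point of $U$ we obtain H\"ormander's product of two generalized functions on $\kk$ \cite[Theorem 8.2.10]{H}. Hence the result is independent of $Q'$, equivariant, graded commutative and $C^\infty(\kk)$-bilinear, and it extends the product by smooth forms. Bilinearity gives the Leibniz rule for $\iota(VX)$. Differentiation under the integral sign gives it for $d$.
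\end{proof}

\subsection{Product in relative cohomology}

For a cone field $\Gamma$ on $N\setminus F$, let $\cH_\Gamma(\kk,N,N\setminus F)$ be the cohomology of the subcomplex $\cA^\infty(\kk,N)\oplus\cA_\Gamma(\kk,N\setminus F)$.

Let $\Gamma_i$ be cone fields on $U_i=N\setminus F_i$ which are transversal over $U_1\cap U_2$. Let $\Phi_1+\Phi_2=1$ be a partition of unity on $U_1\cup U_2$ subordinate to $(U_1,U_2)$. For $a_i=(\alpha_i,\beta_i)$, we use the formula of \cite[Definition 2.4]{PV3}:
$$
a_1\diamond_\Phi a_2=\Big(\alpha_1\alpha_2,\ \Phi_1\beta_1\alpha_2+(-1)^{|a_1|}\Phi_2\alpha_1\beta_2-(-1)^{|a_1|}d\Phi_1\,\beta_1\beta_2\Big).
$$
The last term is defined by Lemma \ref{lem:prod}, since $d\Phi_1$ is supported in $U_1\cap U_2$. The Leibniz rule for $D$ gives the Leibniz rule for $\Drel$. For cocycles, replacing $\Phi$ by $\Phi'$ changes the product by $\pm\Drel(0,(\Phi_1-\Phi_1')\beta_1\beta_2)$. We thus get a product
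$$
\diamond:\cH_{\Gamma_1}(\kk,N,N\setminus F_1)\times\cH_{\Gamma_2}(\kk,N,N\setminus F_2)\to\cH^{-\infty}(\kk,N,N\setminus(F_1\cap F_2)),
$$
which commutes with enlarging $F_1$ and $F_2$.

If $\chi=1$ near $F$, then $\pp^\chi(\alpha,\beta)=\chi\alpha+d\chi\,\beta$ is a morphism from the relative complex to $\cA^{-\infty}(\kk,N)$.

\begin{lem}\label{lem:p}
Let $a_1,a_2$ be even cocycles as above, and let $\chi_i=1$ near $F_i$. Then $\pp^{\chi_1}(a_1)\wedge\pp^{\chi_2}(a_2)-\pp^{\chi_1\chi_2}(a_1\diamond_\Phi a_2)$ is the differential of a form supported in $\Supp(\chi_1)\cap\Supp(\chi_2)$.
\end{lem}

\begin{proof}
The form $\kappa=\Phi_2\chi_2\,d\chi_1-\Phi_1\chi_1\,d\chi_2$ vanishes near $F_1\cup F_2$, and $D\kappa=d(\chi_1\chi_2)\,d\Phi_1-d\chi_1\,d\chi_2$. Expanding the difference gives
$$
\kappa(\beta_1\alpha_2-\alpha_1\beta_2)+D\kappa\ \beta_1\beta_2=D(\kappa\,\beta_1\beta_2).
$$
\end{proof}

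\subsection{Families of supports}\label{sec:supports}

A {\em family of supports} on $N$ is a non-empty collection $\cS$ of closed invariant sets with the following properties. It is stable under finite unions and under passing to closed invariant subsets, and each member has a neighborhood in $\cS$. The compact invariant sets are an example. Forms with support in $\cS$ define cohomology spaces $\cH^{\pm\infty}_\cS(\kk,N)$. If $F\in\cS$, the maps $\pp^\chi$ with $\Supp(\chi)\in\cS$ all induce the same map
$$
\pp_\cS:\cH^{-\infty}(\kk,N,N\setminus F)\to\cH^{-\infty}_\cS(\kk,N).
$$

We keep the letter $\cS$ for two induced families. On an open subset or a closed submanifold, we take the members of $\cS$ which it contains. On a vector bundle $q:W\to N$, we take the closed sets which are proper over $N$ and whose projection is in $\cS$.

Suppose that $W$ is an oriented vector bundle. It has an equivariant Thom form $\Th$ with polynomial coefficients. By a dilation depending on the base point, $\Th$ can be made to have support in any given neighborhood of the zero section, without changing its restriction $\Eul$ to the zero section. We normalize fiber integration so that $q_*D=Dq_*$ and $q_*(q^*a\wedge\Th)=a$. The Thom isomorphism says that
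$$
q_*:\cH^\infty_\cS(\kk,W)\to\cH^\infty_\cS(\kk,N)\quad\hbox{is bijective}.
$$
The proof in \cite{PV2}, by a rotation of $W\oplus W$, moves points only within fibers, so it applies to every $\cS$.

Relative cohomology can be handled with a family of supports. For $F$ closed, let
$$
N_F=(N\times\R)\setminus(F\times[0,\infty)),
$$
and let $\cS_F$ consist of the closed subsets of $N_F$ on which the coordinate $u\in\R$ is bounded above. Choose $\chi(u)$ equal to $1$ for $u\le1$ and to $0$ for $u\ge2$.

\begin{lem}\label{lem:cone}
The map $j_F(\alpha,\beta)=\chi(u)\alpha+d\chi\,\beta$ induces an injection of $\cH^{-\infty}(\kk,N,N\setminus F)$ into $\cH^{-\infty}_{\cS_F}(\kk,N_F)$.
\end{lem}

\begin{proof}
The map $\gamma\mapsto\big(\gamma|_{u=-1},-\int_{-1}^\infty\iota(\partial_u)\gamma\,du\big)$, with the integral taken over $N\setminus F$, is a morphism of complexes. It is a left inverse of $j_F$.
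\end{proof}

\section{The relative Chern character: multiplicativity}\label{sec:chern}

\subsection{The wave front set of the Chern character}

Let $\sigma:\cE^+\to\cE^-$ be an equivariant morphism, and let $\Supp(\sigma)$ be the set where it is not invertible. Choose invariant Hermitian structures, and an invariant super-connection $\A$ with no term of exterior degree $0$. Put $v_\sigma=\sigma\oplus\sigma^*$. The smallest eigenvalue $h_\sigma$ of $v_\sigma^2$ is a continuous function with zero set $\Supp(\sigma)$.

Let ${\bf F}(s)$ be the equivariant curvature of $\A+is(v_\sigma+\lambda)$. The forms
$$
c(s)=\Str\big(e^{{\bf F}(s)}\big),\qquad\eta(s)=-\Str\big(i(v_\sigma+\lambda)e^{{\bf F}(s)}\big)
$$
satisfy $Dc(s)=0$ and $c'(s)=-D\eta(s)$. On $N\setminus C_{\lambda,\sigma}$, the integral $\beta(\sigma,\lambda)=\int_0^\infty\eta(s)ds$ converges in $\cA^{-\infty}$, and $D\beta(\sigma,\lambda)=c(0)$. By definition \cite[Subsection 3.2]{PV3},
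$$
\chr(\sigma,\lambda)=[c(0),\beta(\sigma,\lambda)].
$$
For the zero morphism $[0]:N\times\mathbb{C}\to N\times\{0\}$, this is $\prel(\lambda)=[1,\beta(\lambda)]$, with $\beta(\lambda)=-i\lambda\int_0^\infty e^{isD\lambda}ds$.

Define a cone field $\Gamma_{\lambda,\sigma}$ on $N\setminus C_{\lambda,\sigma}$. Its fiber is $\R_{\ge0}f_\lambda(n)$ if $n\in\Supp(\sigma)$, and $\{0\}$ otherwise.

\begin{prop}\label{prop:wf}
Let $F\supset C_{\lambda,\sigma}$ be closed and let $\Gamma=\Gamma_{\lambda,\sigma}$.

$\bullet$ The form $\beta(\sigma,\lambda)$ belongs to $\cA_\Gamma(\kk,N\setminus F)$.

$\bullet$ The resulting class $\chr(\sigma,\lambda)_F\in\cH_\Gamma(\kk,N,N\setminus F)$ does not depend on $\A$ or on the Hermitian structures. It does not change when $\lambda$ is multiplied by a smooth function which is positive outside $F$.
\end{prop}

\begin{proof}
Let $\cK\subset N\setminus F$ and $\Lambda$ be as in the definition of $\cA_\Gamma$. For $n\in\cK$, $s\ge0$ and $\xi\in\Lambda$, the quantity $\|\xi-sf_\lambda(n)\|+s\sqrt{h_\sigma(n)}$ vanishes only when $(s,\xi)=0$. By homogeneity and compactness, it is at least $\epsilon(s+\|\xi\|)$. Proposition \ref{prop:est} of the Appendix shows that $\widehat{\eta(s)}_Q(\xi)$ and its derivatives on $\cK$ decrease rapidly in $(s,\xi)$. Integration in $s$ gives the first point.

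Two choices of data as in the second point are joined by a linear path. Along it, the critical set stays in $F$ and the cone field over $N\setminus F$ is constant. Regard the path as data on $N\times[0,1]$. By the first point, we get a cocycle on $N\times[0,1]$ satisfying the wave front condition. Its integral over $[0,1]$ is the required transgression.
\end{proof}

\subsection{Tensor product}

Let $(\sigma,\lambda)$ and $(\tau,\mu)$ be two pairs. The morphism $\sigma\odot\tau$ is defined on the graded tensor product by $v_{\sigma\odot\tau}=v_\sigma\otimes1+1\otimes v_\tau$. Its support is $S=\Supp(\sigma)\cap\Supp(\tau)$. Put
$$
\rho_n(s,t)=\|sf_\lambda(n)+tf_\mu(n)\|+s\sqrt{h_\sigma(n)}+t\sqrt{h_\tau(n)}.
$$
The sets (\ref{eq:Z}) have the following meaning. We have $n\in Z_1$ exactly when $\rho_n$ vanishes at a non-zero point of the sector $0\le t\le s$. Likewise, $Z_2$ corresponds to the sector $0\le s\le t$.

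At a point of $Z_1\cap Z_2\subset S$, we have $f_\lambda=-tf_\mu$ and $f_\mu=-sf_\lambda$ with $s,t\in[0,1]$. Then either $f_\lambda=f_\mu=0$ or $s=t=1$. Therefore
\begin{equation}\label{eq:ZZ}
Z_1\cap Z_2=C_{\lambda+\mu,\sigma\odot\tau}.
\end{equation}
Given $F_1\supset C_{\lambda,\sigma}$ and $F_2\supset C_{\mu,\tau}$, admissibility says precisely that $\Gamma_{\lambda,\sigma}$ and $\Gamma_{\mu,\tau}$ are transversal outside $F_1\cup F_2$. So the product below is defined.

\begin{theo}\label{theo:mult}
Let $(F_1,F_2)$ be admissible. The following equalities hold in $\cH^{-\infty}(\kk,N,N\setminus(F_1\cap F_2))$.

$\bullet$ If $Z_1\subset F_1$ and $Z_2\subset F_2$, then
$$
\chr(\sigma,\lambda)_{F_1}\diamond\chr(\tau,\mu)_{F_2}=\chr(\sigma\odot\tau,\lambda+\mu).
$$
For $F_i=Z_i$, this is an equality relative to $C_{\lambda+\mu,\sigma\odot\tau}$.

$\bullet$ In general, let $\phi_i\ge0$ be a smooth invariant function with zero set $F_i$. Then the pair $(\sigma\odot\tau,\phi_1\lambda+\phi_2\mu)$ has its critical set in $F_1\cap F_2$, and
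$$
\chr(\sigma,\lambda)_{F_1}\diamond\chr(\tau,\mu)_{F_2}=\chr(\sigma\odot\tau,\phi_1\lambda+\phi_2\mu).
$$
\end{theo}

\begin{proof}
We start with the first point. Let $c_k,\eta_k,\beta_k$, for $k=1,2$, be the forms attached to the two pairs, and let $U_k=N\setminus F_k$. With the tensor product super-connection, $\chr(\sigma\odot\tau,\lambda+\mu)$ is represented by $(c_1(0)c_2(0),\beta_{12})$, where
$$
\beta_{12}=\int_0^\infty\big(\eta_1(t)c_2(t)+c_1(t)\eta_2(t)\big)dt .
$$

On a compact subset of $U_1$, we have $\rho_n(s,t)\ge\epsilon s$ for $0\le t\le s$. Apply Proposition \ref{prop:est} with $\xi=0$. It shows that the products of $c_1(s)$ or $\eta_1(s)$ with $c_2(t)$ or $\eta_2(t)$, tested against $Q$, decrease rapidly on this sector, as do their derivatives on $N$. The same holds over $U_2$ on the other sector. Hence
$$
I_1=\iint_{0\le t\le s}\eta_1(s)\eta_2(t)\,ds\,dt,\qquad I_2=\iint_{0\le s\le t}\eta_1(s)\eta_2(t)\,ds\,dt
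$$
are generalized equivariant forms on $U_1$ and $U_2$ respectively. We have $D(\eta_1(s)\eta_2(t))=-c_1'(s)\eta_2(t)+\eta_1(s)c_2'(t)$. Integrate this over each sector. The boundary terms at infinity vanish by the same estimate, so
\begin{equation}\label{eq:DI}
DI_1=\beta_{12}-\beta_1c_2(0)\ \hbox{ on }U_1,\qquad DI_2=c_1(0)\beta_2-\beta_{12}\ \hbox{ on }U_2 .
\end{equation}

We claim that $I_1+I_2=\beta_1\beta_2$ on $U_1\cap U_2$. By (\ref{eq:prod}), the value of $\beta_1\beta_2$ on $Q$ is
$$
(2\pi)^{-\dim\kk}\int_{\kk^*}\int_0^\infty\!\!\int_0^\infty\widehat{\eta_1(s)}_Q(\xi)\wedge\widehat{\eta_2(t)}_{Q'}(-\xi)\,ds\,dt\,d\xi .
$$
At a point outside $Z_1\cup Z_2$, the function
$$
\|\xi-sf_\lambda\|+s\sqrt{h_\sigma}+\|\xi+tf_\mu\|+t\sqrt{h_\tau}
$$
vanishes only for $(s,t,\xi)=0$. Proposition \ref{prop:est}, applied to each factor, shows that the triple integral converges absolutely. Integrating first in $\xi$, we get the claim from Parseval's formula.

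The form $I=\Phi_1I_1-\Phi_2I_2$ is defined on $U_1\cup U_2$. By (\ref{eq:DI}) and the claim,
$$
-DI=\Phi_1\beta_1c_2(0)+\Phi_2c_1(0)\beta_2-d\Phi_1\,\beta_1\beta_2-\beta_{12}.
$$
In other words,
$$
(c_1(0),\beta_1)\diamond_\Phi(c_2(0),\beta_2)-(c_1(0)c_2(0),\beta_{12})=\Drel(0,I).
$$

We turn to the second point. By Proposition \ref{prop:wf}, the two factors are unchanged if $\lambda,\mu$ are replaced by $\phi_1\lambda,\phi_2\mu$. Let $Z_1',Z_2'$ be the sets (\ref{eq:Z}) for these new forms. By the first point and (\ref{eq:ZZ}), it suffices to show that $Z_i'\subset F_i$.

Suppose that $n\in Z'_1\setminus F_1$. Then $n\in\Supp(\sigma)$ and $\phi_1f_\lambda\ne0$ at $n$. So $n\in S$, and $\phi_1f_\lambda+t\phi_2f_\mu=0$ at $n$ for some $t\geq 0$. This forces $\phi_2(n)\neq0$, so that $n\notin F_2$. It also forces $n\in Z_1\cup Z_2$, which contradicts admissibility. The argument for $Z'_2$ is symmetric.
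\end{proof}

For $\mu=0$ we have $Z_1=C_{\lambda,\sigma}$ and $Z_2=\Supp(\tau)$, and we recover \cite[Theorem 3.16]{PV3}.

\subsection{Product of groups}

\begin{coro}\label{coro:groups}
Let $K=K_1\times K_2$. Assume that $f_\lambda$ and $f_\mu$ do not have opposite directions at any point of $S$ where $f^1_\lambda\ne0$ and $f^2_\mu\ne0$. Then $(C^1_{\lambda,\sigma},C^2_{\mu,\tau})$ is admissible. For this pair, (\ref{eq:mult}) holds relative to
$$
(C^1_{\lambda,\sigma}\cup Z_1)\cap(C^2_{\mu,\tau}\cup Z_2),
$$
which is a subset of $S\cap\cC(\lambda,\mu)$.
\end{coro}

\begin{proof}
The assumption is a restatement of admissibility. Enlarge the two sets by $Z_1$ and $Z_2$, and apply Theorem \ref{theo:mult}. The inclusion holds because $\|f^1_\lambda\|\le\|f^1_\mu\|$ on $Z_1$ and $\|f^2_\mu\|\le\|f^2_\lambda\|$ on $Z_2$.
\end{proof}

The assumption is automatic if $f^1_\mu=0$, which is the case in both applications of \cite[Section 4]{PV3}. The set in the corollary is then
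$$
S\cap\{f^1_\lambda=0\}\cap\{f^2_\mu\in-[0,1]f^2_\lambda\}.
$$
Thus the ball $\|f^2_\mu\|\le\|f^2_\lambda\|$ is replaced by one of its radii.

\subsection{The supports cannot be reduced}\label{sec:example}

One might hope that some other construction gives a product for pairs which are not admissible. Suppose that such a product commutes with enlarging $F_1$ and $F_2$, and extends the product by smooth classes. Taking $F_2=N$, and then $F_1=N$, and using the case $\mu=0$ of (\ref{eq:mult}), we see that it must have the following property.

\begin{defi}
Let $F_1\supset C_{\lambda,\sigma}$ and $F_2\supset C_{\mu,\tau}$ be closed. A weak product is a class in $\cH^{-\infty}(\kk,N,N\setminus(F_1\cap F_2))$ which equals $\chr(\sigma\odot\tau,\lambda)$ relative to $F_1$, and equals $\chr(\sigma\odot\tau,\mu)$ relative to $F_2$.
\end{defi}

The Mayer--Vietoris sequence of $N\setminus F_1$ and $N\setminus F_2$ shows that a weak product exists if and only if
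\begin{equation}\label{eq:MV}
\chr(\sigma\odot\tau,\lambda)=\chr(\sigma\odot\tau,\mu)\quad\hbox{relative to }F_1\cup F_2 .
\end{equation}

Here is the basic example. Let $T$ be a non-trivial torus acting on $N=T\times\ttt^*$ by translations of the first factor. Let $\theta$ be the $\ttt$-valued form on $T$ with $\theta(VX)=X$, and fix $b\in\ttt^*\setminus\{0\}$. Take
$$
\sigma=\tau=[0],\qquad\lambda=\langle\xi,\theta\rangle,\qquad\mu=-\langle b,\theta\rangle .
$$
Then $f_\lambda=\xi$ and $f_\mu=-b$, so that $Z_1=T\times[0,1]b$ and $Z_2=T\times[1,\infty)b$. Let $\chi(\xi)$ be compactly supported and equal to $1$ near $0$. Stokes' theorem and the substitution $\xi\mapsto\xi/s$ give
\begin{equation}\label{eq:delta}
\int_N\big(\chi+d\chi\,\beta(\lambda)\big)=\lim_{s\to\infty}\int_N\chi\,e^{isD\lambda}=\int_Ne^{i\langle d\xi,\theta\rangle-i\langle\xi,X\rangle}=c\,\delta_0(X),
\end{equation}
with $c\ne0$. By translation, the same holds for $\lambda+\mu$, with $\chi=1$ near $b$.

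\begin{prop}
In this example:

$\bullet$ if $C_\lambda\subset F_1$ and $F_1\cup F_2$ is a proper subset of $Z_1\cup Z_2$, there is no weak product;

$\bullet$ if $(F_1,F_2)$ is admissible and $F_1\cap F_2=C_{\lambda+\mu}$, then (\ref{eq:mult}) holds relative to $C_{\lambda+\mu}$ only when $Z_1\subset F_1$ and $Z_2\subset F_2$.
\end{prop}

\begin{proof}
In the first case, $F=F_1\cup F_2$ misses $T\times\{rb\}$ for some $r>0$. So we can choose $\chi$ radial, with $d\chi=0$ near $F$. Then $(\alpha,\beta)\mapsto\int_N(\chi\alpha+d\chi\,\beta)$ is defined on $\cH^{-\infty}(\ttt,N,N\setminus F)$. It does not vanish on $\prel(\lambda)$, whereas $\prel(\mu)=0$ because $C_\mu$ is empty. Thus (\ref{eq:MV}) fails.

In the second case, connectedness gives $Z_1\subset F_1$, and shows that $Z_2$ lies in $F_2$ or in $F_1$. If it lies in $F_1$, then $(F_1,\emptyset)$ is admissible, so the product is zero. But $\prel(\lambda+\mu)\neq0$ by (\ref{eq:delta}).
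\end{proof}

\begin{rem}\rm
The assumption of Corollary \ref{coro:groups} cannot be dropped. Take $T=S^1$ and $b=1$, and let $K_1\times K_2=S^1\times S^1$ act on $N$ through the multiplication map to $T$. Then $f_\lambda=(\xi,\xi)$ and $f_\mu=(-1,-1)$. The set $C^2_{\mu,\tau}$ is empty, so a product relative to $C^1_{\lambda,\sigma}\cap C^2_{\mu,\tau}$ lies in the zero group. However, $\cC(\lambda,\mu)=\{|\xi|=1\}$ is compact, and the integral of $\prel(\lambda+\mu)$ is $c\,\delta_0(X+Y)\neq0$.

Hence Theorems 3.26, 3.32 and 3.33 of \cite{PV3} fail in the generality stated there. The reason is that a generalized function smooth in $Y$ cannot always be multiplied by one smooth in $X$. The functions $(X+Y+i0)^{-1}$ and $(X+Y-i0)^{-1}$ are an example.
\end{rem}

\section{The transversally elliptic case}\label{sec:trans}

Theorem \ref{theo:mult} and (\ref{eq:MV}) reduce our questions to deciding when two localized Chern characters are equal. We answer this by working on the cotangent bundle.

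\subsection{From smooth to generalized coefficients}

Let $W$ be a $K$-manifold with a family of supports $\cS$, and let $G\subset W$ be closed. Following \cite{DPV1}, let $\cH^\infty_\cS(\kk,G)$ be the cohomology of the complex of smooth equivariant forms on $W$ with support in $\cS$, modulo those which vanish near $G$. A class is represented by a form $\alpha$ such that $D\alpha=0$ near $G$.

If $G=C_\nu$ for a one-form $\nu$, then
$$
\Theta_\nu(\alpha)=\alpha-\beta(\nu)\wedge D\alpha
$$
is a closed generalized form on $W$. It equals $D(\beta(\nu)\alpha)$ if $\alpha$ vanishes near $G$, and it equals $\alpha$ if $\alpha$ is exact. So we have a map $\Theta_\nu:\cH^\infty_\cS(\kk,C_\nu)\to\cH^{-\infty}_\cS(\kk,W)$. For compact supports, the integral of $\Theta_\nu(\alpha)$ is the Fourier transform of the infinitesimal index of \cite{DPV1}.

If $f_\nu$ and $f_{\nu'}$ are non-zero and nowhere of opposite directions on $\Supp(D\alpha)$, Lemma \ref{lem:prod} gives
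\begin{equation}\label{eq:compare}
\Theta_\nu(\alpha)-\Theta_{\nu'}(\alpha)=D\big(\beta(\nu)\beta(\nu')D\alpha\big).
\end{equation}

\begin{lem}\label{lem:thom}
Let $q:W\to W_0$ be an oriented vector bundle. Let $\nu$ be a one-form on $W$, with restriction $\nu_0$ to the zero section. Let $a$ represent a class in $\cH^\infty_\cS(\kk,C_{\nu_0})$. If $\Th$ is supported close enough to the zero section, then $\alpha=q^*a\wedge\Th$ represents a class in $\cH^\infty_\cS(\kk,C_\nu)$, and $q_*\Theta_\nu(\alpha)=\Theta_{\nu_0}(a)$ in $\cH^{-\infty}_\cS(\kk,W_0)$.
\end{lem}

\begin{proof}
The points of $q^{-1}(\Supp(Da))$ where $\|f_\nu-f_{\nu_0}\circ q\|\ge\|f_{\nu_0}\circ q\|$ form a closed set which misses the zero section. Choose $\Th$ supported outside it. Then (\ref{eq:compare}) applies with $\nu'=q^*\nu_0$, and $\Theta_{\nu'}(\alpha)=q^*\Theta_{\nu_0}(a)\wedge\Th$.
\end{proof}

Let $M$ be an oriented $K$-manifold, $p:\T^*M\to M$ the projection, and $\omega$ the Liouville form. Then $C_\omega=\T^*_KM$.

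\begin{theo}\label{theo:inj}
For every family of supports $\cS$ on $M$, the map
$$
\Theta^M=p_*\circ\Theta_\omega:\cH^\infty_\cS(\kk,\T^*_KM)\longrightarrow\cH^{-\infty}_\cS(\kk,M)
$$
is injective.
\end{theo}

The next two subsections contain the proof. We fix a maximal torus $T$ of the identity component of $K$, and a $T$-invariant decomposition $\kk=\ttt\oplus\qq$.

\subsection{One infinitesimal orbit type}\label{sec:one}

Suppose that $M=K\times_TP$, where $P$ is a $T$-manifold whose stabilizers all have the same dimension. On each connected component of $P$, we can write $T=H\times L$, where the torus $H$ acts trivially and the torus $L$ acts with finite stabilizers. The constructions below are made on each component separately, and they preserve supports.

Choose an invariant $\lL$-valued one-form $\theta$ on $P$ with $\theta(VX)=X$ for $X\in\lL$. Let $B=P/L=M/K$, and let $\cA(B)$ be the space of basic forms on $P$. Denote by $\cB^{\pm\infty}$ the complex of $C^{\pm\infty}$ maps from $\hh$ to $\cA(B)$ with support in $\cS$, with differential $d$. Cartan's Chern--Weil map \cite[Chapter 7]{BGV} is the morphism of differential algebras
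$$
\Car:\cA^\infty_\cS(\kk,M)\to\cB^\infty,\qquad\Car(a)(Y)=\big(a|_P(Y+d\theta)\big)_{\rm hor}.
$$

On $K\times P$, consider the $\kk/\hh$-valued form $\vartheta=\theta-k^{-1}dk$. It is horizontal for $T$, and $\vartheta(VX)=\Ad(k^{-1})X$ modulo $\hh$. The product of its components is a form $\vol$ on $M$, which is a volume form along the orbits. Modulo these components, $k^{-1}dk$ takes its values in the abelian algebra $\ttt$. Hence $d\vartheta\equiv d\theta$ modulo these components.

The vector bundle $q:\cV=K\times_T(\hh^\perp\times P)\to M$ carries the one-form $\nu=\langle\xi,\vartheta\rangle$, and
$$
D\nu(X)=\langle d\xi,\vartheta\rangle+\langle\xi,d\vartheta-\Ad(k^{-1})X\rangle .
$$
After testing in $X$, the form $e^{iD\nu}$ decreases rapidly in $\xi$. So $\cJ=q_*e^{iD\nu}$ is a closed generalized form on $M$. At the points of $P$, Fourier inversion gives
\begin{equation}\label{eq:J}
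\cJ(X)=c\,\vol\wedge\,\delta_0(X_\qq)\,\delta_0(X_\lL-d\theta),\qquad c\ne0 .
\end{equation}
Forms of this kind occur in \cite{KV} and \cite{F}.

Let $g(\xi)$ be compactly supported and equal to $1$ near $0$. We claim that
\begin{equation}\label{eq:gJ}
q_*\Theta_\nu(g)=\cJ .
\end{equation}
Put $\beta_s=-i\nu\int_0^se^{itD\nu}dt$. Then $\Theta_\nu(g)$ is the limit of $g+dg\,\beta_s=ge^{isD\nu}+D(g\beta_s)$. We have $q_*(g\beta_s)=0$, since the terms of top degree in $d\xi$ contain $\nu\wedge\vol=0$. Finally $q_*(ge^{isD\nu})=q_*(g(\xi/s)e^{iD\nu})$ tends to $\cJ$.

For $b\in\cB^{-\infty}$, define $J(b)\in\cA^{-\infty}_\cS(\kk,M)$ by $J(b)(X)=b(X_\hh)\wedge\cJ(X)$ at the points of $P$, and extend it by equivariance. The product makes sense because the two factors involve different variables. By (\ref{eq:J}), for every smooth equivariant form $a$,
\begin{equation}\label{eq:aJ}
a\wedge J(b)=J(\Car(a)\wedge b).
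\end{equation}
The map $\Car$ is onto, since $b\in\cB^\infty$ is the image of the form equal to $b(X_\hh)$ along $P$. As $J(\Car(a))=a\wedge\cJ$, it follows that $DJ=Jd$ on $\cB^\infty$. By density, $DJ=Jd$ on $\cB^{-\infty}$.

The next lemma is a version with supports of the induction and free action theorems of \cite{KV}.

\begin{lem}\label{lem:koszul}
The maps $\Car$ and $J$ induce isomorphisms in cohomology.
\end{lem}

\begin{proof}
An equivariant form is determined by its values at the points of $P$. So $\cA^{\pm\infty}_\cS(\kk,M)$ consists of the $T$-equivariant $C^{\pm\infty}$ maps from $\kk$ to $\wedge(\kk/\hh)^*\otimes\cA(P)_{\rm hor}$ with support in $\cS$. In this description, $\iota(VX)$ is the Koszul differential in the variables $(X_\qq,X_\lL)$.

With smooth coefficients, the Koszul complex retracts onto its part of degree $0$ evaluated at $X_\qq=X_\lL=0$. With generalized coefficients, it retracts onto the multiples of $\vol\wedge\,\delta_0(X_\qq)\delta_0(X_\lL)$. In one variable $x$, the homotopies are respectively $Q\mapsto(Q-Q(0))/x$ and the transpose of
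\begin{equation}\label{eq:div}
Q\mapsto(Q-Q(0)\psi)/x,
\end{equation}
where $\psi\in C_c^\infty(\R)$ and $\psi(0)=1$. In several variables, take tensor products and average over $T$. These homotopies preserve supports in $P$.

Thus the terms of lowest exterior degree of $\Car$ and of $J$ are quasi-isomorphisms, for the differential $\iota(VX)$ on one side and the zero differential on the other. Grade the mapping cone of $\Car$ or $J$ by the exterior degree, shifted so that this lowest term has degree $-1$. The differential of the cone is an acyclic differential of degree $-1$ plus terms of higher degree. So any cocycle can be changed by a coboundary so as to raise its lowest degree. The degrees are bounded, hence the cone is acyclic.
\end{proof}

\begin{prop}\label{prop:one}
For $M$ as in this subsection:

$\bullet$ the map $\Theta^M$ is injective;

$\bullet$ let $\mathcal{N}\to M$ be an oriented equivariant vector bundle such that, at each point of $P$, $\hh$ has no zero weight in the fiber. Then multiplication by $\Eul(\mathcal{N})$ is surjective on $\cH^{-\infty}_\cS(\kk,M)$.
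\end{prop}

\begin{proof}
Here $E=\T^*_KM$ is a vector bundle. Using $\vartheta$, we identify $\T^*M$ with $E\oplus\cV$ in such a way that $f_\omega=f_\nu$. Let $\alpha$ represent a class of $\cH^\infty_\cS(\kk,E)$. Its restriction to $E$ is closed. Let $a$ be the integral of this restriction over the fibers of $E$.

By the Thom isomorphism, $\alpha-g\,p^*a\wedge\Th(E)$ restricts to an exact form on $E$. By Lemma \ref{lem:restr} of the Appendix, with $G=W_1=E$, we may therefore suppose that $\alpha=g\,p^*a\wedge\Th(E)$. Now (\ref{eq:compare}), (\ref{eq:gJ}) and (\ref{eq:aJ}) give, in cohomology,
$$
\Theta^M(\alpha)=\pm\,a\wedge\cJ=\pm J(\Car(a)).
$$

By Lemma \ref{lem:koszul}, it remains to see that $\cB^\infty\subset\cB^{-\infty}$ is injective in cohomology. Locally, $B$ is the quotient of a ball by a finite linear group. The Poincar\'e lemma shows that the $C^{\pm\infty}$ maps from $\hh$ to $\cA(B)$ form a fine resolution of the constant sheaf on $B$ with stalk $C^{\pm\infty}(\hh)$. Since $\cS$ is a paracompactifying family, $\cB^{\pm\infty}$ computes the sheaf cohomology $H_\cS(B;C^{\pm\infty}(\hh))$, see \cite{B}. As an abstract vector space, $C^\infty(\hh)$ is a direct summand of $C^{-\infty}(\hh)$. So the first sheaf is a direct summand of the second. This proves the first point.

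For the second point, write $\Car(\Eul(\mathcal{N}))=w(Y)+m(Y)$. Here $w$ is a non-zero multiple of the product of the weights of $\hh$ in $\mathcal{N}$, and $m$ is closed and of positive exterior degree. Multiplication by a non-zero real linear form has a continuous right inverse on $C^{-\infty}(\hh)$, namely the transpose of (\ref{eq:div}). Hence multiplication by $w$ has a continuous right inverse ${\bf r}$. This operator acts on $\cB^{-\infty}$ and commutes with $d$. The operator $m{\bf r}$ is nilpotent, so $(w+m){\bf r}=1+m{\bf r}$ is an automorphism of the complex $\cB^{-\infty}$. We conclude by (\ref{eq:aJ}) and Lemma \ref{lem:koszul}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:inj}}

{\bf The case $M=K\times_TP$.} We use induction on the largest dimension of a stabilizer in $T$ of a point of $P$. The points where this dimension is attained form a closed submanifold $P_1$, which is locally the fixed set of a subtorus $H$. The algebra $\hh$ has no zero weight in the normal bundle. This bundle therefore has an invariant complex structure, and is oriented. Let $M_1=K\times_TP_1$ and $U=M\setminus M_1$. Proposition \ref{prop:one} applies to $M_1$. The induction hypothesis applies to $U$, unless $U$ is empty.

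We first show that
\begin{equation}\label{eq:ext}
\cH^{-\infty}_\cS(\kk,U)\to\cH^{-\infty}_\cS(\kk,M)\quad\hbox{is injective}.
\end{equation}
Let $y$ be supported in $U$, with $y=Dz$ on $M$. Then $z|_{M_1}$ is closed. By Proposition \ref{prop:one}, it is cohomologous to $z_1\wedge\Eul$ for some closed form $z_1$ on $M_1$. In a thin tubular neighborhood of $M_1$, multiply the pull-back of $z_1$ by a Thom form. This gives a closed form $z_2$ on $M$, with support in $\cS$, such that $(z-z_2)|_{M_1}$ is exact. Lemma \ref{lem:restr}, with $G=W_1=M_1$, gives $z-z_2=Dz'+z''$, where $z''$ is supported in $U$. Then $y=Dz''$, which proves (\ref{eq:ext}).

Suppose now that $\Theta^M(\alpha)=0$. Let $W_1=\T^*M|_{M_1}$. Restriction of covectors makes $W_1$ an oriented vector bundle $q:W_1\to\T^*M_1$. We have
$$
\omega|_{W_1}=q^*\omega_{M_1},\qquad W_1\cap\T^*_KM=q^{-1}(\T^*_KM_1).
$$
Therefore $\Theta^{M_1}\big(q_*(\alpha|_{W_1})\big)=\pm\Theta^M(\alpha)|_{M_1}=0$. By Proposition \ref{prop:one}, $q_*(\alpha|_{W_1})$ is zero in $\cH^\infty_\cS(\kk,\T^*_KM_1)$.

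The Thom isomorphism for $q$ holds for $\cS$, and also for the family of members of $\cS$ which miss $\T^*_KM_1$. By the five lemma, it holds for the quotient complexes. So $\alpha|_{W_1}$ is zero in $\cH^\infty_\cS(\kk,W_1\cap\T^*_KM)$. By Lemma \ref{lem:restr}, with $G=\T^*_KM$, the class of $\alpha$ has a representative $\alpha'$ which vanishes near $W_1$. Its support is proper over $M$, so $\alpha'$ defines a class in $\cH^\infty_\cS(\kk,\T^*_KU)$. By (\ref{eq:ext}), $\Theta^U(\alpha')=0$. By induction, the class of $\alpha'$ is zero, and hence so is that of $\alpha$.

\medskip

{\bf The general case.} Let $M'=K/T\times M\simeq K\times_TM$, with the family of closed sets whose projection to $M$ is in $\cS$. The manifold $K/T$ has an invariant orientation, because $T$ is connected. The projection $\T^*M'\to K/T\times\T^*M$ is thus an oriented vector bundle. The Liouville form of $\T^*M'$ restricts on its zero section to that of $\T^*M$.

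Suppose that $\Theta^M(\alpha)=0$. Pull $\alpha$ back to $K/T\times\T^*M$, and let $\alpha'=\alpha\wedge\Th$ be the form on $\T^*M'$ given by Lemma \ref{lem:thom}. Up to sign, $\Theta^{M'}(\alpha')$ is the pull-back of $\Theta^M(\alpha)$, so it is zero. By the first case, $\alpha'=D\gamma+\gamma'$, where $\gamma'$ vanishes near $\T^*_KM'$.

Restrict this equality to $K/T\times\T^*M$ and integrate over $K/T$. Since $\T^*_KM'$ contains $K/T\times\T^*_KM$, we find that $\alpha\cdot\int_{K/T}\Eul(\T^*(K/T))$ is zero in $\cH^\infty_\cS(\kk,\T^*_KM)$. Up to sign, this integral is the Euler characteristic of $K/T$, which is not zero. Hence the class of $\alpha$ is zero. \hfill$\Box$

\subsection{The obstruction to multiplicativity}

Let $N$ be oriented, and let $(\sigma,\lambda)$ be a pair with $C_{\lambda,\sigma}\in\cS$. Choose $\chi_1=1$ near $C_\lambda$ and $\chi_2=1$ near $\Supp(\sigma)$, such that $\Supp(\chi_1)\cap\Supp(\chi_2)\in\cS$. This is possible because $C_\lambda$ and $\Supp(\sigma)$ are disjoint outside a neighborhood of $C_{\lambda,\sigma}$ which belongs to $\cS$.

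The form $c_\sigma=\pp^{\chi_2}(c(0),\beta(\sigma,0))$ is closed and has smooth coefficients. It is Quillen's Chern character, supported near $\Supp(\sigma)$. The form $a=\chi_1c_\sigma$ represents a class in $\cH^\infty_\cS(\kk,C_\lambda)$, and $\Theta_\lambda(a)=(\chi_1+d\chi_1\,\beta(\lambda))c_\sigma$. Apply Theorem \ref{theo:mult} to the pairs $([0],\lambda)$ and $(\sigma,0)$, and then Lemma \ref{lem:p}. We obtain
\begin{equation}\label{eq:a}
\Theta_\lambda(a)=\pp_\cS\big(\chr(\sigma,\lambda)\big)\quad\hbox{in }\cH^{-\infty}_\cS(\kk,N).
\end{equation}

Let $s_\lambda:N\to\T^*N$ be the section with $s_\lambda^*\omega=\lambda$. Take it as the zero section of $\T^*N$, and let $\Th_\lambda$ be a Thom form supported close enough to it for Lemma \ref{lem:thom} to apply.

\begin{defi}
The graph class $e_\cS(\sigma,\lambda)\in\cH^\infty_\cS(\kk,\T^*_KN)$ is the class of $p^*a\wedge\Th_\lambda$.

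For a closed set $F\supset C_{\lambda,\sigma}$, we denote by $e_F(\sigma,\lambda)\in\cH^\infty_{\cS_F}(\kk,\T^*_KN_F)$ the graph class of the pull-back of $(\sigma,\lambda)$ to $N_F$.
\end{defi}

The second definition makes sense because the critical set in $N_F$ is $C_{\lambda,\sigma}\times(-\infty,0)$, which belongs to $\cS_F$. No generalized function enters the construction of these classes. Lemma \ref{lem:thom} and (\ref{eq:a}) give
\begin{equation}\label{eq:e}
\Theta^N\big(e_\cS(\sigma,\lambda)\big)=\pp_\cS\big(\chr(\sigma,\lambda)\big),\qquad\Theta^{N_F}\big(e_F(\sigma,\lambda)\big)=j_F\big(\chr(\sigma,\lambda)\big).
\end{equation}
By Theorem \ref{theo:inj}, the graph classes do not depend on the choices made.

If $N$ has no invariant orientation, we define the graph classes on its orientation cover. Nothing is lost: pull-back to a double cover is injective on all our cohomology spaces, by averaging.

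\begin{theo}\label{theo:iff}
Let $K$ be a compact Lie group and $N$ a $K$-manifold.

$\bullet$ Let $(\sigma,\lambda)$ and $(\sigma',\lambda')$ have their critical sets in a closed set $F$. Then $\chr(\sigma,\lambda)=\chr(\sigma',\lambda')$ relative to $F$ if and only if $e_F(\sigma,\lambda)=e_F(\sigma',\lambda')$.

$\bullet$ Let $(F_1,F_2)$ be admissible for $(\sigma,\lambda)$ and $(\tau,\mu)$, and let $\phi_1,\phi_2$ be as in Theorem \ref{theo:mult}. Let $F$ be a closed set containing $F_1\cap F_2$ and $C_{\lambda+\mu,\sigma\odot\tau}$. Then (\ref{eq:mult}) holds relative to $F$ if and only if
$$
e_F(\sigma\odot\tau,\phi_1\lambda+\phi_2\mu)=e_F(\sigma\odot\tau,\lambda+\mu).
$$

$\bullet$ Let $F_1\supset C_{\lambda,\sigma}$ and $F_2\supset C_{\mu,\tau}$ be arbitrary closed sets. A weak product exists if and only if
$$
e_{F_1\cup F_2}(\sigma\odot\tau,\lambda)=e_{F_1\cup F_2}(\sigma\odot\tau,\mu).
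$$
\end{theo}

\begin{proof}
The first point follows from (\ref{eq:e}), since $j_F$ and $\Theta^{N_F}$ are injective by Lemma \ref{lem:cone} and Theorem \ref{theo:inj}. Combined with Theorem \ref{theo:mult}, it gives the second point. Combined with (\ref{eq:MV}), it gives the third.
\end{proof}

The first equality in (\ref{eq:e}) gives the same criterion in $\cH^{-\infty}_\cS(\kk,N)$, in particular with compact supports. As an illustration, let $K$ be a torus acting freely, and let $\sigma=[0]$. Subsection \ref{sec:one} identifies $\cH^\infty_\cS(\kk,\T^*_KN)$ with $H_\cS(N/K)$. Up to sign, $e_\cS([0],\lambda)$ becomes the pull-back by $f_\lambda$ of the orientation class of $(\kk^*,\kk^*\setminus\{0\})$. The obstruction is then a difference of two such classes.

For a transversally elliptic symbol $\sigma$ on $M$, the class $\ch_c(\sigma,\omega)$ is the image of $\chr(\sigma,\omega)$ in $\cH^{-\infty}_c(\kk,\T^*M)$. Apply (\ref{eq:a}) with $N=\T^*M$, $\lambda=\omega$ and compact supports. Theorem \ref{theo:inj} then shows that passing to generalized coefficients loses no information.

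\begin{coro}
Two transversally elliptic symbols on $M$ have the same class $\ch_c(\,\cdot\,,\omega)$ if and only if their Quillen Chern characters define the same class in $\cH^\infty_c(\kk,\T^*_KM)$.
\end{coro}

\subsection{Exterior product}

Let $M_1,M_2$ be compact $K$-manifolds, and let $\sigma_i$ be a $K$-transversally elliptic symbol on $M_i$. Suppose that $\sigma_i$ is almost homogeneous: $\sigma_i(x,t\xi)=t^{m_i}\sigma_i(x,\xi)$ for $t\ge1$ and $\|\xi\|\ge R$. We take $R$ so large that $\|\xi\|<R$ on $C_{\omega_i,\sigma_i}$. Let $\chi_i$ be compactly supported on $\T^*M_i$ and equal to $1$ near $\{\|\xi\|\le R\}$. Let $\gamma_i$ be the representative of $\ch_c(\sigma_i,\omega_i)$ obtained with $\pp^{\chi_i}$.

\begin{theo}
Suppose that $\sigma=\sigma_1\odot_{\rm ext}\sigma_2$ is transversally elliptic for the diagonal action of $K$ on $M_1\times M_2$. Then $\gamma_1\wedge\gamma_2$ is defined, and it represents $\ch_c(\sigma,\omega)$ in $\cH^{-\infty}_c(\kk,\T^*(M_1\times M_2))$.
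\end{theo}

\begin{proof}
Pull the pairs $(\sigma_i,\omega_i)$ back to $N=\T^*M_1\times\T^*M_2$. Write $S_i=\Supp(\sigma_i)$ and $f_i=f_{\omega_i}$, and put $F_i=\{\|\xi_i\|\le R\}\subset N$.

The pair $(F_1,F_2)$ is admissible. Otherwise there would be points $(x_i,\xi_i)\in S_i$ with $\|\xi_i\|>R$, and $s,t>0$, such that $sf_1(x_1,\xi_1)+tf_2(x_2,\xi_2)=0$. For large $r$, the points $(x_1,rs\xi_1;x_2,rt\xi_2)$ would then form an unbounded subset of $C_{\omega,\sigma}$.

Next, $F=(F_1\cup Z_1)\cap(F_2\cup Z_2)$ is compact. Indeed, $F_1\cap F_2$ and $Z_1\cap Z_2=C_{\omega,\sigma}$ are compact. On $F_1\cap Z_2$, we have $(x_2,\xi_2)\in S_2$, and $\|f_2\|\le\|f_1\|$ is bounded. The map $f_2$ is proper on $S_2$, by homogeneity and transversal ellipticity. So $F_1\cap Z_2$ is compact, and likewise $Z_1\cap F_2$.

By Lemma \ref{lem:p}, $\gamma_1\wedge\gamma_2$ represents the image in $\cH^{-\infty}_c$ of the product relative to $(F_1,F_2)$. By Theorem \ref{theo:mult}, this product equals $\chr(\sigma,\omega)$ relative to the compact set $F$.
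\end{proof}

The only hypothesis on the two symbols together is the one needed to define $\ch_c(\sigma,\omega)$. The exterior product of \cite[Theorem 4.11]{PV3} requires a splitting $K=K_1\times K_2$ with $K_1$ acting trivially on $M_2$, and so does the multiplicative property of the index in \cite{A}. An abelian variant for the index is given in \cite{P2}.

\section{Appendix}

\subsection{An estimate}

We keep the notation of Section \ref{sec:chern}. Let $\gamma(s,t)=\gamma_1(s)\wedge\gamma_2(t)$, where $\gamma_k$ is $c_k$ or $\eta_k$. An estimate for a single pair is obtained by taking $(\tau,\mu)=([0],0)$, $\gamma_2=c_2=1$ and $t=0$.

\begin{prop}\label{prop:est}
Let $\cK\subset N$ and $\cK'\subset\kk$ be compact, and let $\partial$ be a differential operator on $\cA(N)$. There is an integer $a$ such that, for every $r\geq 0$,
$$
\big\|\partial\,\widehat{\gamma(s,t)}_Q(\xi)\big\|\le\frac{{\rm cst}(r)\,\|Q\|_{C^{2r}}\,(1+s+t)^a}{\big(1+\|\xi-sf_\lambda-tf_\mu\|+s\sqrt{h_\sigma}+t\sqrt{h_\tau}\big)^r}
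$$
on $\cK$, for all $s,t\ge0$, all $\xi\in\kk^*$ and all $Q$ supported in $\cK'$.
\end{prop}

\begin{proof}
Write $\gamma_1(s)=e^{-is\langle f_\lambda,X\rangle}\gamma_1^0(s)$. We use \cite[Proposition 5.5]{PV3}, which is a consequence of Volterra's expansion. It gives the following bound on $\cK\times\cK'$: a derivative of $\gamma_1^0(s)$, of order $m$ in $n$ and of any order in $X$, is at most
$$
{\rm cst}\,(1+s)^{2m+\dim N}e^{-s^2h_\sigma(n)}.
$$
The exponent of $1+s$ does not depend on the order in $X$. The same holds for $\gamma_2$.

Each derivative in $n$ of the phase produces a factor which is linear in $X$ and in $(s,t)$. Hence
$$
\partial\,\widehat{\gamma(s,t)}_Q(\xi)=\int_\kk e^{i\langle\xi-sf_\lambda-tf_\mu,X\rangle}A(s,t,n,X)Q(X)dX,
$$
where every derivative of $A$ in $X$ is bounded by ${\rm cst}\,(1+s+t)^ae^{-s^2h_\sigma-t^2h_\tau}$, with one value of $a$ for all of them. Integrate by parts $r$ times with $1-\Delta_X$, and use $e^{-x^2}\le{\rm cst}\,(1+x)^{-r}$ for $x\geq 0$.
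\end{proof}

\subsection{Restriction to a submanifold}

\begin{lem}\label{lem:restr}
Let $W$ be a $K$-manifold, $G$ a closed subset and $W_1$ a closed submanifold. All forms below have support in a family $\cS$, and they have either all smooth or all generalized coefficients. Suppose that $D\alpha=0$ near $G$, and that $\alpha|_{W_1}=D\alpha_1+\alpha_2$ with $\alpha_2=0$ near $G\cap W_1$. Then
$$
\alpha=D\alpha'+\alpha''+\alpha''',
$$
where $\alpha''$ vanishes near $G$ and $\alpha'''$ vanishes near $W_1$.
\end{lem}

\begin{proof}
Given a closed set $C$ and a neighborhood $O$ of $C$, we can choose a tubular neighborhood of $W_1$ so thin that every fiber which meets $C$ lies in $O$. Using such a tube and a cut-off, we extend $\alpha_1$ and $\alpha_2$ to $W$, with supports in $\cS$ and with $\alpha_2=0$ near $G$. After subtracting $D\alpha_1+\alpha_2$, we may assume that $\alpha|_{W_1}=0$.

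Choose a new tube such that every fiber which meets $\Supp(\alpha)$ lies in a fixed member of $\cS$. Let ${\bf h}$ be its radial homotopy operator, so that $\alpha=D{\bf h}\alpha+{\bf h}D\alpha$ on the tube. Let $\chi$ be supported in the tube and equal to $1$ near $W_1$. Then $\chi{\bf h}\alpha$ has support in $\cS$. The form $\tilde\alpha=\alpha-D(\chi{\bf h}\alpha)$ equals ${\bf h}D\alpha$ near $W_1$, so it vanishes near $G\cap W_1$.

The closed sets $\Supp(\tilde\alpha)\cap G$ and $W_1$ are therefore disjoint. Choose $\psi$ equal to $1$ near the first and to $0$ near the second. Take $\alpha''=(1-\psi)\tilde\alpha$ and $\alpha'''=\psi\tilde\alpha$.
\end{proof}

\end{document}
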